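# Sine-Gordon Y-systems of arbitrary rank: periodicity and dilogarithm identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ and every reduced fraction $p/r\in(0,1)$ with $r\ge k+2$, we define an unreduced and a reduced sine-Gordon Y-system of rank $k-1$. We prove periodicity, find the least period, and evaluate the dilogarithm sums in closed form. The case $k=2$ gives Tateo's systems for all continued fractions. The reduced case $p=1$ gives the systems of type $A_{k-1}\times A_{r-k-1}$.

## 1. Known results and what is new

Tateo [Ta] attached a sine-Gordon (SG) and a reduced sine-Gordon (RSG) Y-system to every continued fraction, and conjectured their periodicity and dilogarithm identities. Gliozzi and Tateo [GT2] proved RSG periodicity using cross-ratios. Nakanishi and Tateo [NT] proved the conjectures for continued fractions with two terms. The best known result is that of Nakanishi and Stella [NS], who proved them for all continued fractions by rotating triangulated polygons. These systems all belong to $\mathfrak{sl}_2$, and their cluster algebras have finite type $A$ or $D$.

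In higher rank, periodicity is known for type $A\times A$ [V] and for all pairs of Dynkin diagrams [Ke]. The dilogarithm identities for simply laced pairs are in [N1]. Further periodic systems are treated or classified in [IIKKN, GP, Ch, M]. Nakanishi [N2] attaches a dilogarithm identity to any period of a seed, but one must still find the period and compute the constant. Gliozzi and Tateo [GT1] expected such identities also for reduced affine Toda theories. To my knowledge, no higher-rank version of Tateo's family for general continued fractions has been given.

We construct such a family and prove the full analogue of the theorems of [NT, NS] in every rank. This contains those theorems and the $A\times A$ theorems (Section 6). The new cases are the SG systems with $k\ge3$, and the RSG systems with $k\ge3$ and general $p$.

The reduced systems live on the Grassmannian $\mathrm{Gr}(k,r)$. It has infinite cluster type when $(k-2)(r-k-2)\ge4$ [Sc], so periodicity no longer follows from finiteness. The systems are defined combinatorially; I do not claim to derive them from a thermodynamic Bethe ansatz.

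The proof uses the cross-ratio and rotation ideas of [GT2, V, NS], and evaluates constants by degeneration as in [FS, C]. For $k=2$, the windows defined below are essentially the maximal rectangles of [Gu].

## 2. The systems and the theorem

Fix $k\ge2$, $r\ge k+2$, and $0<p<r$ coprime to $r$. Put
$$\Lambda=\{(x,t)\in\mathbb Z^2: x\equiv pt \pmod r\},\qquad H=(r,0),\quad V=(0,r).$$
For $i,j\in\Lambda$ with *height* $t(j)-t(i)\in\{1,\dots,r-1\}$, let
$$\Sigma(i,j)=\{\lambda\in\Lambda: t(i)<t(\lambda)<t(j)\}\cup\{i-mH,\ j-mH: m\in\mathbb Z_{\ge0}\}.$$
Its points have distinct abscissas, and we order them from left to right. If the height is $1$, we append formal points $\infty_1<\dots<\infty_k$ on the right.

A **window** $R$ is a pair $(i,j)$ together with a block of $k+2$ consecutive elements of $\Sigma(i,j)$ that contains $i$ and $j$, neither of them first or last. Write $a$ and $d$ for its first and last elements, $b<c$ for the points $i,j$ in left-to-right order, and $K$ for the other $k-2$ elements. Its **sign** is $\varepsilon=+1$ if $b=j$, and $\varepsilon=-1$ if $b=i$.

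Each window carries an unknown $Y=Y_R$, with $Y_{R+H}=Y_R$. It has six **faces** $E$, weighted as follows, where $Kab=K\cup\{a,b\}$ and so on.

| $E$ | $Kac,\ Kbd$ | $Kad,\ Kbc$ | $Kab,\ Kcd$ |
|---|---|---|---|
| $w(R,E)$ | $Y^{-1}$ | $(1+Y^{\varepsilon})^{\varepsilon}$ | $(1+Y^{-\varepsilon})^{-\varepsilon}$ |

A face is *frozen* if its abscissas are $k$ consecutive integers.

**Definition.** The Y-system $\mathrm{SG}_k(p/r)$ is
$$\prod_{R:\ E\text{ is a face of }R}w(R,E)=1\qquad\text{for each non-frozen face }E.\tag{1}$$
Its T-system has unknowns $T_E=T_{E+H}$, equal to $1$ on frozen faces, and one relation for each window:
$$T_{Kac}T_{Kbd}=T_{Kad}T_{Kbc}+T_{Kab}T_{Kcd}.\tag{2}$$
The systems $\mathrm{RSG}_k(p/r)$ are defined by the same formulas on the cylinder $\Lambda/\mathbb ZH$, using only windows of height greater than $k$. There, "consecutive" is understood modulo $r$.

Consecutive lattice points of $\Sigma(i,j)$ are at horizontal distance at most $r$. So the products (1) are finite, and there are finitely many $\Lambda$-orbits of windows. We call these orbits **nodes**. Choose a window $R_\nu$ in each node $\nu$ and put $Y_\nu(t)=Y_{R_\nu+t(p,1)}$. Then (1) is a finite system of difference equations in $t\in\mathbb Z$.

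Let $N_-$ be the number of nodes of sign $-1$. Let $L$ be the Rogers dilogarithm, so that $L(0)=0$ and $L(x)+L(1-x)=\pi^2/6$. With $\{\cdot\}$ denoting the fractional part, put
$$\Gamma_k(\theta)=(k-1)\sum_{l=1}^k\bigl(1-2\{l\theta\}\bigr).$$

**Theorem.** The following hold for $\mathrm{SG}_k(p/r)$ and $\mathrm{RSG}_k(p/r)$.

**(a)** The positive solutions of the Y-system depend on $(k-1)r$ free parameters for SG, and on $(k-1)(r-k-1)$ for RSG.

**(b)** Every solution in a semifield satisfies $Y_\nu(t+r)=Y_\nu(t)$, and likewise $T_{E+V}=T_E$. The least period of the Y-system is $r$, except for RSG with $(k,r)=(2,4)$.

**(c)** Every positive solution satisfies
$$\frac6{\pi^2}\sum_\nu\sum_{t=0}^{r-1}L\Bigl(\frac1{1+Y_\nu(t)}\Bigr)=\begin{cases}rN_-&\text{for SG},\\ rN_-+r\,\Gamma_k(p/r)&\text{for RSG}.\end{cases}$$

For a window $R$, put
$$\mathcal L_R=\frac6{\pi^2}\,\varepsilon\,L\Bigl(\frac1{1+Y_R^{\varepsilon}}\Bigr).$$
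Part (c) says equivalently that the sum of $\mathcal L_R$ over one period is $0$ for SG and $r\Gamma_k(p/r)$ for RSG.

**Example.** The system $\mathrm{RSG}_3(2/7)$ has three nodes. Listed by ordinates, they are $A=(3,0,4,1,2)$, $B=(2,3,0,4,1)$ and $C=(2,6,3,0,4)$, with signs $-,-,+$. The equations are
$$A_tB_{t-2}=\frac{1+C_{t-2}}{(1+A_{t-1}^{-1})(1+B_{t-1}^{-1})},$$
$$B_tC_{t-3}=(1+A_t)(1+A_{t-1}),\qquad C_tA_{t-1}=(1+B_t)(1+B_{t-1}).$$
The period is $7$, and the right side of (c) is $8$.

**Remark.** Suppose $|pr'-p'r|=1$ and $r,r'\ge k+2$. No fraction with denominator at most $k$ lies between $p/r$ and $p'/r'$, so $\Gamma_k$ is linear there. Hence
$$(k-1)-|\Gamma_k(p/r)-\Gamma_k(p'/r')|=(k-1)\Bigl(1-\frac{k(k+1)}{rr'}\Bigr).$$
This is the effective central charge of the minimal model $W_k(r,r')$.

## 3. Loops of rankings

Let $X=\{1,\dots,n\}$ be cyclically ordered, with $n\ge k+2$. Two $k$-subsets $I,J$ are *weakly separated* if a chord separates $I\setminus J$ from $J\setminus I$. We use three published facts.

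**(F1)** [Sc, P, OPS] A collection $\mathcal C$ of $k(n-k)+1$ pairwise weakly separated $k$-sets carries a quiver that makes the Plücker coordinates $(\Delta_E)_{E\in\mathcal C}$ a seed. The frozen sets are the cyclic intervals of $X$. Any positive values of these coordinates come from a $k\times n$ matrix with all maximal minors positive.

Suppose $a,b,c,d$ are cyclically ordered and $Kac,Kab,Kbc,Kcd,Kad\in\mathcal C$. Then the arrows at $Kac$ are
$$Kad,\ Kbc\ \longrightarrow\ Kac\ \longrightarrow\ Kab,\ Kcd,$$
and mutation at $Kac$ is the *square move* replacing it by $Kbd$. Square moves connect all such collections.

**(F2)** The ratios $\hat y_E=\prod_{E'\to E}\Delta_{E'}\big/\prod_{E\to E'}\Delta_{E'}$ mutate as $y$-variables [FZ, Prop. 3.9]. Mutation preserves the rank of the extended exchange matrix [BFZ, Lemma 3.2].

**(F3)** [N2, §2.3 and §6] Suppose a sequence of quiver mutations returns the $y$-variables identically, up to relabelling. Then the sum of $L(y/(1+y))$ over the mutated variables is independent of their positive initial values.

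A *ranking* is a total order $\prec$ on $X$. Its initial segments are called *lower sets*. An *interval* of a subset $S\subseteq X$ is a set of $k$ cyclically consecutive elements of $S$. Let $\mathcal C(\prec)$ be the collection of all intervals of all lower sets.

A *swap* exchanges two elements $i\prec j$ that are adjacent in the ranking. Let $S$ be the set of elements below both. If $|S|\ge k$, the *windows of the swap* are the sequences of $k+2$ cyclically consecutive elements of $Sij$ that contain $i$ and $j$, neither first nor last. Their signs, faces and weights are defined as before. If $|S|<k$, the swap has no windows.

**Lemma 1.**

(i) $\mathcal C(\prec)$ is a collection as in (F1).

(ii) A swap acts on it by square moves, one for each window. The move replaces $Kac$ by $Kbd$ if $\varepsilon=+1$, and $Kbd$ by $Kac$ if $\varepsilon=-1$.

(iii) If disjoint adjacent pairs are swapped simultaneously, a set added or removed by one swap is not a face of a window of another.

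*Proof.* (i) An interval of $S$ is weakly separated from every $k$-subset of $S$, and lower sets are nested. The lower set of size $k$ contributes one interval. Each later lower set contributes the $k$ intervals containing its new point. The total is $k(n-k)+1$.

(ii) The only lower set that changes is $Si$, which becomes $Sj$. If $|S|<k$, the collection is unchanged, since every $k$-subset of a $(k+1)$-set is an interval.

Let $|S|\ge k$. An interval of $Si$ is an interval of $S$ if it avoids $i$. It is an interval of $Sij$ if it does not straddle $j$. Call the remaining intervals of $Si$ *old*. An old interval is neither contained in $S$ nor an interval of $Sij$. Hence it is an interval of no lower set other than $Si$, before or after the swap. Define the *new* intervals of $Sj$ symmetrically. The swap removes exactly the old intervals and adds exactly the new ones.

To an old interval, adjoin $j$ and then the next point beyond the interval on the side of $i$ opposite to $j$. This gives a bijection from old intervals to windows. The old interval is $Kac$ if $\varepsilon=+1$ and $Kbd$ otherwise. Symmetrically, the other one of these two faces runs through the new intervals.

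List the positive windows, if any, as $R_1,\dots,R_q$, each obtained by sliding the previous one a step to the right. Then:

- $Kad$ is always an interval of $S$, and $Kbc$ is always an interval of $Sij$;
- $Kab(R_1)$ and $Kcd(R_q)$ are intervals of $Sij$;
- $Kab(R_{l+1})=Kbd(R_l)$ and $Kcd(R_l)=Kac(R_{l+1})$.

So the square moves can be made in the order $R_1,\dots,R_q$. The negative windows are treated in the mirror-image way.

(iii) The faces of a swap's windows are intervals of $S$, $Si$, $Sj$ or $Sij$. For another swap $(i',j')$, none of these lower sets is $S'i'$ or $S'j'$. So none has an old or new interval of that swap as an interval. ∎

Assign numbers $y_E>0$ to the non-frozen members of $\mathcal C(\prec)$. Along a sequence of swaps, define their **evolution** as follows. At the move of a window $R$:

- let $Y_R$ be the value of the removed set;
- give the added set the value $Y_R^{-1}$;
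- multiply the value of each other non-frozen face $E$ of $R$ by $w(R,E)$.

By (F1), this is mutation of $y$-variables. Similarly, values $T_E$ on all members evolve by (2). Both evolutions are invertible and subtraction-free.

For a swap, use the linear order $1<\dots<n$. Let $\alpha,\beta,\gamma$ count the elements of $S$ to the left of, between, and to the right of the two swapped points.

**Proposition 2.** If a sequence of swaps returns a ranking to itself, then all $y_E$ and $T_E$ return to their initial values, and
$$\sum_R\mathcal L_R=\sum_{\text{swaps with }|S|<k}\operatorname{sgn}(j-i)\,(2k-2-|S|-\beta).\tag{3}$$

*Proof.* The extended exchange matrix has full rank. Indeed, in the standard grid seed of $\mathrm{Gr}(k,n)$, the ratio $\hat y_{(u,v)}$ involves the variable at $(u+1,v+1)$ and otherwise only variables of smaller coordinate sum. The general case follows from (F1) and (F2).

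Thus arbitrary positive $y_E$ are the $\hat y_E$ of a matrix with positive maximal minors. They remain the $\hat y_E$ of that matrix throughout the evolution, so they return when the collection does. The same argument with $T_E=\Delta_E$ applies to the $T_E$.

By (F3) and the relation $L(x)+L(1-x)=\pi^2/6$, the left side of (3) is constant. We evaluate it on the matrix with columns $(1,z_x,\dots,z_x^{k-1})^{\mathsf T}$, where $z_1<\dots<z_n$. The minors are Vandermonde products, so
$$\frac1{1+Y_R^\varepsilon}=\frac{\Delta_{Kab}\Delta_{Kcd}}{\Delta_{Kac}\Delta_{Kbd}}=\frac{|z_a-z_b|\,|z_c-z_d|}{|z_a-z_c|\,|z_b-z_d|}.\tag{4}$$
Put $z_x=Z^x$ and let $Z\to\infty$. Then (4) tends to $1$ if the window wraps from $n$ to $1$ between $a$ and $b$ or between $c$ and $d$. Otherwise it tends to $0$.

Fix a swap with $|S|\ge k$. A window with $b>c$ wraps between $b$ and $c$, and contributes nothing. The windows with $b<c$ have sign $-\operatorname{sgn}(j-i)$. They are indexed by the number $l\in\{1,\dots,k-1-\beta\}$ of their points preceding $b$. Such a window wraps between $a$ and $b$ exactly when $l>\alpha$. Counting the other end in the same way, the swap contributes $-D$, where
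$$D=\operatorname{sgn}(j-i)\bigl[(k-1-\alpha-\beta)_++(k-1-\beta-\gamma)_+\bigr],\qquad x_+=\max(x,0).$$

Define $D$ by this formula for every swap, including those with $|S|<k$. We show that its total around the loop is zero. Let $\ell(x)$ and $\rho(x)$ count the elements $x'\prec x$ with $x'<x$ and $x'>x$, respectively. Put
$$\phi(l)=\sum_{m\ge l}(k-1-m)_+,\qquad \Phi(\prec)=\sum_{x\in X}\bigl(\phi(\ell(x))-\phi(\rho(x))\bigr).$$
A swap with $i<j$ lowers $\ell(j)$ from $\alpha+\beta+1$ to $\alpha+\beta$, and raises $\rho(i)$ from $\beta+\gamma$ to $\beta+\gamma+1$. It changes nothing else, so it changes $\Phi$ by $D$. A swap with $i>j$ is the reverse of such a swap and also changes $\Phi$ by $D$.

Hence $\sum D=0$, and the left side of (3) equals $\sum_{|S|<k}D$. For $|S|<k$, the bracket in $D$ equals $2k-2-|S|-\beta$. ∎

We also need the following link between evolutions and the equations (1).

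**Lemma 3.** Consider a doubly infinite sequence of swaps. Suppose every non-frozen member, regarded as a labelled set, is added exactly once and removed exactly once. Then solutions of (1) correspond bijectively to evolutions, hence to the values $y_E$ at one time.

*Proof.* Let $E$ be added by $R$ and removed by $R'$. Every other window with face $E$ occurs between these two. Equation (1) for $E$ reads
$$Y_{R'}=Y_R^{-1}\prod_{R''\ne R,R'}w(R'',E),$$
which is the evolution rule. Conversely, given a solution, define $y_E$ as the product of the weights that $E$ has received so far. ∎

## 4. Proof for the reduced systems

Identify $\Lambda/\mathbb ZH$ with $\mathbb Z$ by the ordinate. The integer $t$ has *position* $pt\bmod r$ in $X=\{1,\dots,r\}$.

A window of height greater than $k$ cannot extend past $i+H$. Otherwise it would contain $a$, $i$, $d$ and at least $k$ points between $i$ and $i+H$. The same holds for $j$. So the RSG windows are exactly the blocks of $k+2$ cyclically consecutive points of $\{i,\dots,j\}$, with $k<j-i<r$, that contain $i$ and $j$ neither first nor last.

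**The loop.** At a time $\tau\in\mathbb R\setminus\frac12\mathbb Z$, label each position by its integer $t$ nearest to $\tau$. Rank the positions by $|t-\tau|$. This ranking has period $r$ in $\tau$.

At $\tau\in\frac12\mathbb Z$, the pairs with labels $i+j=2\tau$ and $0<j-i<r$ are swapped, and $S=\{i+1,\dots,j-1\}$. Thus the windows of the swaps are the RSG windows, each occurring once.

**Lifetimes.** A position changes its label only while it is highest in the ranking. Members containing it are then frozen. So non-frozen members keep their labels.

A set $E$ of $k$ labels with distinct positions cuts the circle into $k$ open arcs. It is present at time $\tau$ exactly when, for one of these arcs $G$,
$$|e-\tau|<|\mu-\tau|\quad\text{for all }e\in E\text{ and all }\mu\in\mathbb Z\setminus E\text{ with position outside }G.$$
For fixed $G$, these inequalities define a bounded interval $I_G$ of times.

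If $E$ omits an integer between $\min E$ and $\max E$, only an arc containing the position of that integer can have $I_G\neq\emptyset$. Otherwise every $I_G$ contains the midpoint of $E$. In both cases $\bigcup_GI_G$ is a bounded interval. So Lemma 3 applies.

**Parts (a) and (b).** There are $k(r-k)+1-r=(k-1)(r-k-1)$ non-frozen members, which proves (a). Proposition 2 gives period $r$ for positive solutions of both systems. Periodicity is therefore an identity between subtraction-free rational functions of the initial values, so it holds in every semifield.

Suppose that all positive solutions have period $m$. Take the solution (4) for generic $z_1<\dots<z_r$. Its shift by $m$ is the solution for the cyclically ordered points $z'_x=z_{x+mp}$ of $\mathbb{RP}^1$. By Lemma 3, the two have the same $y_E$. They therefore have the same $Y_R$ along any sequence of swaps.

Every quadruple $1<b<c<r$ occurs as $(a,b,c,d)$ for some swap of some ranking. So $z$ and $z'$ are projectively equivalent. For $r\ge5$, a generic set of $r$ points has no nontrivial projective symmetry. Hence $r\mid m$.

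**Part (c).** Put $\sigma_l=1-2\{lp/r\}$. For $1\le l\le k$, the swaps with $|S|=l-1$ have $i$, $S$, $j$ at the positions $x,x+p,\dots,x+lp$. Each $x\bmod r$ occurs once per period. Comparing positions in $\{1,\dots,r\}$, the sum of $\operatorname{sgn}(j-i)$ over these swaps is $r\sigma_l$. Also
$$\operatorname{sgn}(j-i)\,\beta=\tfrac12\sum_{s\in S}\bigl(\operatorname{sgn}(j-s)+\operatorname{sgn}(s-i)\bigr),$$
and this sums to $r(\sigma_1+\dots+\sigma_{l-1})$. So (3) gives
$$\sum_R\mathcal L_R=r\sum_{l=1}^k\Bigl((2k-1-l)\sigma_l-\sum_{m<l}\sigma_m\Bigr)=r(k-1)\sum_{l=1}^k\sigma_l=r\,\Gamma_k(p/r).\qquad∎$$

## 5. Proof for the unreduced systems

We realize the system by a loop of rankings of an infinite set, and then approximate that set by finite ones.

**The loop.** Fix an irrational $\delta$ with $0<\delta<1/(2kr)$. For $\lambda=(x,t)\in\Lambda$, put
$$h_\tau(\lambda)=|t-\tau|+\delta x.$$
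Let $h_\tau(x)$ be the minimum over lattice points with abscissa $x$, and label $x$ by the minimizing point. Rank $\mathbb Z\cup\{\infty_1,\dots,\infty_k\}$ by putting the formal points lowest, in a fixed order, and then ordering $\mathbb Z$ by $h_\tau$.

The ranking has period $r$ in both $\tau$ and $x$. The finite part of each lower set is stable under $x\mapsto x-r$.

The graph of $\tau\mapsto h_\tau(x)$ consists of rising and falling segments. Since $\delta$ is irrational, two parallel segments belonging to different $x$ never meet. So every tie is a simple crossing of one rising and one falling segment, that is, a swap. Ties require $|x-x'|\le r/(2\delta)$. Hence a period contains only finitely many swap times.

Define intervals and windows using the linear order, and regard $\{\infty_1,\dots,\infty_k\}$ as frozen. The proofs of Lemma 1(ii) and (iii) apply unchanged. So does that of Lemma 3, since each face meets only finitely many windows at each swap time.

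**The windows.** The labels $i,j$ of a swap satisfy $t(i)<\tau<t(j)<t(i)+r$ and
$$2\tau=t(i)+t(j)+\delta\,(x(j)-x(i)).$$
If $|x(j)-x(i)|>kr$, neither the swap nor $\Sigma(i,j)$ has a window. Conversely, every pair of height between $1$ and $r-1$ with $|x(j)-x(i)|\le kr$ is swapped at the displayed time.

For such a pair, let $|x(\lambda)-x(i)|\le kr$. Then
$$h_\tau(\lambda)-h_\tau(i)=\begin{cases}t(i)-t(\lambda)+\delta\,(x(\lambda)-x(i))&\text{if }t(\lambda)\le\tau,\\ t(\lambda)-t(j)+\delta\,(x(\lambda)-x(j))&\text{if }t(\lambda)\ge\tau.\end{cases}$$
The terms containing $\delta$ have absolute value less than $1$. So this difference is at most $0$ exactly when $\lambda\in\Sigma(i,j)$. Thus $Sij$ and $\Sigma(i,j)$ agree within distance $kr$ of $i$.

In both sets, consecutive finite points are at most $r$ apart. A finite point is followed by $\infty_1$ exactly when the next $r$ abscissas are empty. So $i$ has the same $k$ neighbours on each side in both sets. The windows of the swaps are therefore the SG windows, each occurring once.

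**Lifetimes and part (a).** When the label of $x$ changes, its ordinate is at distance $r/2$ from $\tau$. Every $x'$ with $0<|x'-x|<r$ is then lower than $x$. So every member containing $x$ is frozen, and non-frozen members keep their labels.

A labelled face $E$ is present exactly when $h_\tau(e)<h_\tau(\mu)$ for all lattice points $e\in E$ and all $\mu\in\Lambda\setminus E$ whose abscissa lies in the closed span of $E$. Each difference $h_\tau(e)-h_\tau(\mu)$ is monotone in $\tau$. So the times at which $E$ is present form an interval. Taking $\mu=e\pm V$ shows that it is bounded. Hence Lemma 3 applies.

Each non-frozen member omits a lowest point $x$ of its span. The members giving a particular $x$ are the $k-1$ intervals of $\{x':x'\prec x\}$ that straddle $x$. So there are $(k-1)r$ non-frozen members modulo $H$, which proves (a).

**Truncation.** Restrict the rankings to the cyclically ordered set
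$$X_M=\{-M,\dots,M,\infty_1,\dots,\infty_k\}.$$
One period of time gives a loop as in Proposition 2. Every swap has $|S|\ge k$, because $S$ contains the formal points. So the right side of (3) is zero.

If $|x|\le M-kr$, the $k$ neighbours of $x$ on each side in a lower set are unaffected by the restriction. Thus, beyond a bounded distance from $\pm M$, the finite and infinite systems have the same members and windows.

Take a positive SG solution. Start the finite evolution with its values on these common members, and with the value $1$ elsewhere. A period has a fixed finite number of swap times. Each swap has at most $2(k-1)$ moves, and simultaneous swaps are independent by Lemma 1(iii). The finite part of a window has width at most $(k+1)r$. So there is a constant $C$, independent of $M$, such that the two evolutions agree throughout the period on all members and windows whose finite part lies in $[-M+C,M-C]$. The same holds for the T-system.

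**Periodicity and part (c).** The finite evolution returns to its initial values. Letting $M\to\infty$ shows that the infinite one does too. This gives period $r$, and the semifield statement follows as in Section 4.

Let $\Omega$ be the sum of $\mathcal L_R$ over one period, with windows taken modulo $H$. Each of these $H$-orbits has $2M/r+O(1)$ representatives in $[-M+C,M-C]$. The finite loop has only $O(1)$ other windows, and $|\mathcal L_R|\le1$. So (3) gives
$$0=\frac{2M}{r}\,\Omega+O(1).$$
Hence $\Omega=0$, which is (c).

**Least period.** Choose an increasing sequence $(z_x)_{x\in\mathbb Z}$ with $z_{x+r}=z_x+1$. Apply (4) on $X_M$ with $z_{\infty_l}=lZ$. Let $Z\to\infty$ and then $M\to\infty$. This gives a positive, $H$-invariant solution of (1).

Take $i=(x,t)$, $j=(x+p,t+1)$, and the window with $a=j-H$. Here $d$ is formal, and (4) equals $1-(z_{x+p}-z_x)$. If $m$ is a period, then $z_{x+mp}-z_x$ is invariant under shifting $x$ by $p$ and by $r$. It is therefore constant. For generic $z$ this forces $r\mid m$. The theorem is proved. ∎

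## 6. The known theorems as special cases

### The reduced case $p=1$

In ordinates, the windows are $(j-l,\dots,j,i,\dots,i+k-l)$. Here $1\le l\le k-1$, and $s=j-i-k$ satisfies $1\le s\le r-k-1$. All have sign $+1$.

Put $v=i+j-l$, and denote the face $Kac$ by $E_{l,s}(v-1)$. Then $Kbd=E_{l,s}(v+1)$. The faces $Kbc,Kad$ are $E_{l,s\pm1}(v)$, and $Kab,Kcd$ are $E_{l\pm1,s}(v)$. So (1) becomes
$$Y_{l,s}(v-1)Y_{l,s}(v+1)=\frac{(1+Y_{l,s-1}(v))(1+Y_{l,s+1}(v))}{(1+Y_{l-1,s}(v)^{-1})(1+Y_{l+1,s}(v)^{-1})},$$
with out-of-range factors omitted. This is one parity class of the $A_{k-1}\times A_{r-k-1}$ system.

### The case $k=2$

Take continued fraction data $(n_1,\dots,n_F)\ne(2)$ with $n_1\ge2$, as in [NS]. Define
$$t_0=0,\quad t_1=1,\quad t_{g+1}=n_gt_g+t_{g-1},$$
$$r_{F+1}=r_{F+2}=1,\quad r_g=n_gr_{g+1}+r_{g+2}.$$
Set $r=r_1$, $p=r_2$ and $\epsilon_g=(-1)^{g-1}$. Put
$$e_g=(\epsilon_gr_{g+1},t_g),\qquad \lambda_{g,m}=e_{g-1}+me_g\quad(0\le m\le n_g).$$
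Then $e_0=-H$, $e_1=(p,1)$, $\lambda_{g,n_g}=e_{g+1}$ and $e_F+e_{F+1}=V$.

**Nodes.** A pair $(i,j)$ has a window exactly when $i,j$ are adjacent in $\Sigma(i,j)$. Equivalently, $j-i$ is indecomposable in the monoid of lattice points of its closed quadrant. Consider the two chains
$$-H,\ \lambda_{1,1},\dots,\lambda_{1,n_1},\ \lambda_{3,1},\dots,\ V\qquad\text{and}\qquad H,\ e_1,\ \lambda_{2,1},\dots,\lambda_{2,n_2},\ \lambda_{4,1},\dots,\ V.$$
Consecutive terms form bases of $\Lambda$, so each chain generates its monoid. Along each chain $t$ strictly increases and $|x|$ strictly decreases, so all terms are indecomposable. The nodes are therefore $e_1$ and the pairs $(g,m)$ with $1\le m\le n_g$, where $j-i=\lambda_{g,m}$. The node $(g,m)$ has sign $\epsilon_g$.

**Faces.** Let $(g,m)\ne(1,1)$. The vectors $e_g$ and $\lambda_{g,m-1}$ form a basis, with positive ordinates and abscissas of opposite signs. The rectangle bounding their parallelogram therefore contains no further lattice point. So the window is $\{i,\ i+e_g,\ i+\lambda_{g,m-1},\ j\}$.

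Give the window the time $u=t(i)+t(j)$. Give each face the time equal to the sum of its two ordinates. The faces are:

| face | vector | time |
|---|---|---|
| $ac,\ bd$ | $\lambda_{g,m-1}$ | $u\pm t_g$ |
| $bc$ | $\lambda_{g,m}$ | $u$ |
| $ad$ | $\lambda_{g,m-2}$, or $\lambda_{g-1,n_{g-1}-1}$ if $m=1$ | $u$ |
| $ab,\ cd$ | $e_g$ | $u\pm(t_{g-1}+(m-1)t_g)$ |

Write $[g,m]=(1+Y_{g,m}(u)^{\epsilon_g})^{\epsilon_g}$. Let $[g,m]'$ be this factor for the lexicographically next node, or $1$ if there is none. By the table, equation (1) for the vector $\lambda_{g,m-1}$ is
$$Y_{g,m}(u-t_g)Y_{g,m}(u+t_g)=[g,m]'\,[g,m-1]\qquad(m\ge2),\tag{5}$$
$$\begin{aligned}Y_{g,1}(u-t_g)Y_{g,1}(u+t_g)={}&[g,1]'\,[g-2,n_{g-2}]\\&\times\prod_{m=1}^{n_{g-1}}\prod_\pm\Bigl(1+Y_{g-1,m}\bigl(u\pm(t_{g-2}+(m-1)t_{g-1})\bigr)^{\epsilon_g}\Bigr)^{\epsilon_g},\end{aligned}\tag{6}$$
apart from the following changes at the first nodes.

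**RSG.** The nodes $e_1$, $(1,1)$, $(1,2)$ and their factors are absent. The vectors $e_1$ and $\lambda_{1,1}$ coincide on the cylinder. So in (6) with $g=2$, the factor $[g-2,n_{g-2}]$ is replaced by $[1,2]'$.

**SG.** The nodes $(1,1)$ and $e_1$ have windows $(i-H,j,i,\infty_1)$ and $(j-H,i,j,\infty_1)$. Call their unknowns $A(u)$ and $B(u)$. The faces $\{\lambda,\infty_1\}$ and $\{\lambda-H,\lambda\}$ give
$$A(u-1)B(u+1)=B(u-1)A(u+1)=1+Y_{1,2}(u).$$
In (5), the factor $[1,1]$ becomes $(1+A(u))(1+B(u))$. In (6) with $g=2$, the factor $[g-2,n_{g-2}]$ and the factors with $m=1$ are together replaced by $(1+A(u)^{-1})^{-1}(1+B(u)^{-1})^{-1}$.

Now rename $(1,m)$ as $(1,m-2)$. Set $(Y_{\bar1},Y_{\bar2})=(A,B)$ for $u\equiv1\pmod4$, and $(Y_{\bar1},Y_{\bar2})=(B,A)$ for $u\equiv3\pmod 4$. The equations become exactly Tateo's, as stated in [NS, §3], on one of their two isomorphic parity classes. Our $t_g$ is their $p_g$.

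Period $r$ in $t$ is period $2r$ in $u$, with $\bar1$ and $\bar2$ exchanged when $r$ is odd. Since $2p<r$, we have $r\Gamma_2(p/r)=2r-6p$.

For $(n_1,n_2)=(n-1,m)$ we get $r=mn-m+n$ and $p=m+1$. Part (c) then gives $(m+1)r$ for SG and $(m+2)r-6(m+1)$ for RSG, per parity class and per shift $2r$. These are the values found in [NT].
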